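# Adelic openness in type A from one Frobenius element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hui and Larsen proved that commutators in an adelic Galois image generate a special adelic subgroup when the monodromy groups are of type A. We give a short proof of this theorem. The maximality and independence statements that their proof imports from other papers are proved here directly, in the forms needed. The main tool is a single Frobenius element, chosen by a minimality condition, which reduces maximality to linear algebra and a point count.

## 1. Introduction

### The theorem

Let $X$ be a smooth projective variety over a number field $K$, and fix $i\ge0$. Let $\Phi_\ell$ be the representation of $\mathrm{Gal}_K$ on $V_\ell=H^i(X_{\bar K},\mathbb Q_\ell)$, and put $n=\dim V_\ell$. Let $G_\ell$ be the Zariski closure of the image of $\Phi_\ell$. As in [HL1, §4], assume that every $G_\ell$ is connected and reductive.

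Let $\pi:G_\ell^{\rm sc}\to G_\ell^{\rm ad}$ be the simply connected cover of the adjoint group. The commutator $[x,y]=xyx^{-1}y^{-1}$ induces a morphism $\kappa:G_\ell^{\rm ad}\times G_\ell^{\rm ad}\to G_\ell^{\rm sc}$ with
$$\kappa(\pi x,\pi y)=[x,y],\qquad \pi\kappa(x,y)=[x,y].\tag{1}$$
Let $\Gamma$ be the image of $\mathrm{Gal}_K$ in $\prod_\ell G_\ell^{\rm ad}(\mathbb Q_\ell)$. Put $C=\{\kappa(x,y):x,y\in\Gamma\}$, and let $C^k$ be the set of products of $k$ elements of $C$.

A subgroup of $G_\ell^{\rm sc}(\mathbb Q_\ell)$ is *hyperspecial* if it is the group of $\mathbb Z_\ell$-points of a semisimple model over $\mathbb Z_\ell$. Such subgroups are maximal compact [Ti, §3.8]. A compact subgroup of $\prod_\ell G_\ell^{\rm sc}(\mathbb Q_\ell)$ is *special adelic* if it is commensurable with a product of maximal compact subgroups, almost all of them hyperspecial.

**Theorem** (Hui–Larsen [HL1, Theorem 4.1]). *Assume one of the following.*

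- (a) *For every $\ell$, all simple factors of $G_\ell^{\rm sc}$ are of type A.*
- (b) *For some $\ell$, the group $G_\ell^{\rm sc}$ is, over $\bar{\mathbb Q}_\ell$, a product of groups $\mathrm{SL}_{r+1}$ with $r=4$, $r=6$ or $r\ge9$, with at most one factor of rank $4$.*

*Then $C^k$ is a special adelic subgroup for some $k$, and $C^k$ contains a special adelic subgroup for every $k\ge2$.*

### Previous work

The proof in [HL1] has four ingredients.

1. It uses the maximality theorem of [HL2]. That theorem rests on Hui's algebraic envelopes of mod $\ell$ Galois images [Hu2], Nori's theory [No], Bruhat–Tits buildings and a lifting theorem of Vasiu.
2. It uses Serre's independence theorem [Se4].
3. To count commutators, it uses the Ore conjecture (Liebeck–O'Brien–Shalev–Tiep), two-generation of finite simple groups, and Jaikin-Zapirain's theorem on verbal width.
4. It deduces (a) from (b) by [Hu1, Theorem 3.21].

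Later papers treat abelian and hyperkähler varieties [HL3], subrepresentations [Hu3], and effective bounds for abelian varieties [Zy]. They also use Nori's theory. I know of no earlier proof of the Theorem that is simpler than the one just described.

### What is new

The contribution of this paper is a proof that uses none of these four ingredients. Let $\Gamma_\ell$ be the $\ell$-th projection of $\Gamma$, and put $P_\ell=\pi^{-1}(\Gamma_\ell)\subset G^{\rm sc}_\ell(\mathbb Q_\ell)$. The Theorem follows at once from three propositions.

**Proposition A.** *Let $G_\ell^{\rm ad}/\mathbb Q_\ell$ be any adjoint semisimple groups of bounded dimension. Let $\Gamma\subset\prod_\ell G^{\rm ad}_\ell(\mathbb Q_\ell)$ be any compact subgroup with Zariski dense projections. If almost all $P_\ell$ are hyperspecial, then $C$ satisfies the conclusion of the Theorem.*

**Proposition B.** *In the Galois setting, $P_\ell$ is hyperspecial for every sufficiently large $\ell$ such that $G_\ell^{\rm sc}$ is of type A.*

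**Proposition C.** *Condition (b) implies condition (a).*

Proposition A strengthens [HL1, Theorem 3.8], because it has no independence hypothesis. Propositions B and C are the results that [HL1] quotes from [HL2] and [Hu1]. The main simplification is in Proposition B, where no algebraic group is attached to the mod $\ell$ image and no ranks or composition factors are compared.

Several ideas are borrowed.

- Lemma 1 adapts the Gauss decomposition method; see [EG, SSV, GM].
- The Frattini argument also appears in [Se4].
- Lemma 2 follows Serre's method in [Se2].
- Lemma 3 is an elementary substitute for Serre's Frobenius tori [Se3].
- Adjoining Hecke characters to $V_\ell$, and the strategy of §6, come from [Hu1].
- The use of logarithms of unipotent elements comes from [No], and lifting by $\ell$-th powers from [Se1, Ch. IV].

### Results used

Fix embeddings $\bar{\mathbb Q}\subset\bar{\mathbb Q}_\ell$, and write $\equiv$ for congruence modulo the maximal ideal when no modulus is shown. We use four general facts about étale cohomology.

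**(E1)** At a place $v\nmid\ell$ of good reduction, $V_\ell$ is unramified. The characteristic polynomial of $\mathrm{Frob}_v$ is rational and independent of $\ell$ [De].

**(E2)** There is a finite extension $K_1/K$ such that, for all $\ell$, inertia at every finite place $v\nmid\ell$ of $K_1$ acts unipotently on $V_\ell$ [Be, Proposition 6.3.2].

**(E3)** Let $v\mid\ell$ be a place of good reduction, unramified over $\mathbb Q$. The characters of inertia at $v$ in the semisimplified reduction of $V_\ell^\vee$ have the form
$$\theta_f^{\,e_0+e_1\ell+\dots+e_{f-1}\ell^{f-1}},\qquad 0\le e_j\le i.$$
Here $\theta_f$ is a fundamental character of level $f$, of order $\ell^f-1$ [Ca, Théorème 1.2]. One may replace $f$ by any multiple, by repeating the *digits* $e_j$.

Recall that an algebraic Hecke character is a $\bar{\mathbb Q}^\times$-valued character $\psi$ of the fractional ideals prime to a modulus $\mathfrak m$, such that $\psi((a))=\prod_\sigma\sigma(a)^{n_\sigma}$ for $a\equiv1\bmod\mathfrak m$. Here $\sigma$ runs over the embeddings of the number field in $\bar{\mathbb Q}$, and $n_\sigma\in\mathbb Z$. Class field theory attaches to $\psi$ continuous $\ell$-adic Galois characters $\psi_\ell$ with $\psi_\ell(\mathrm{Frob}_v)=\psi(v)$ for $v\nmid\ell\mathfrak m$.

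**(E4)** Every character of $G_\ell$ over $\bar{\mathbb Q}_\ell$, composed with $\Phi_\ell$, is of the form $\psi_\ell$. This holds because $V_\ell$ is Hodge–Tate [Fa] and Hodge–Tate characters are locally algebraic [Se1, Ch. III]. We use (E4) only for Proposition C.

The other tools are classical. They include class field theory, the theorems of Chebotarev, Hermite–Minkowski and Bézout, and the basic structure of semisimple group schemes [SGA3]. We also use Jordan's theorem in the following form. There is $J=J(n)$ such that every finite linear group of degree at most $n^2$, of order prime to the characteristic, has an abelian normal subgroup of index at most $J$.

## 2. Commutators in hyperspecial groups

Let $\mathcal S$ be a simply connected semisimple group scheme over $\mathbb Z_\ell$. It is quasi-split and splits over an unramified extension. Let $TU$ and $TU^-$ be the groups of $\mathbb Z_\ell$-points of two opposite Borel subgroups. The groups $U$ and $U^-$ are pro-$\ell$.

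Call $s\in T$ *regular* if $\alpha(s)-1$ is a unit for every root $\alpha$. Given $e\ge1$, there is $s\in T$ with $s^e$ regular as soon as $\ell-1>2e\dim\mathcal S_{\mathbb Q_\ell}$. Indeed, evaluate the sum of the positive coroots at a primitive root $g$ modulo $\ell$. The resulting element satisfies $\alpha(s)=g^{2\,\mathrm{ht}(\alpha)}$.

**Lemma 1.**

1. *The groups $U$ and $U^-$ generate $\mathcal S(\mathbb Z_\ell)$, and every element of $\mathcal S(\mathbb Z_\ell)$ is conjugate to an element of $U^-UU^-U$.*
2. *If $s$ is regular, then $u\mapsto[s,u]$ maps $U$ onto $U$ and $U^-$ onto $U^-$.*
3. *If a regular element exists, every element of $\mathcal S(\mathbb Z_\ell)$ is a product of two commutators.*

*Proof.* (1) Each Galois orbit $a$ of simple roots gives a subgroup $\mathrm{SL}_2(\mathfrak o)$ or $\mathrm{SU}_3(\mathfrak o)$. Here $\mathfrak o$ is unramified over $\mathbb Z_\ell$, and the unitary group belongs to the unramified quadratic extension of $\mathfrak o$. Let $T_a,U_a,U_a^-$ be its diagonal and unitriangular subgroups. Then $T=\prod_aT_a$, since $\mathcal S$ is simply connected. Moreover $T$ normalizes $U_a$ and $U_a^-$, and $U_a$ commutes with $U_b^-$ for $a\ne b$.

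We claim that $U_aU_a^-$ meets $U_a^-h_aU_a$ for every $h_a\in T_a$. The second set consists of the elements whose top left entry equals that of $h_a$. So we must obtain any given unit $c$ as a top left entry in $U_aU_a^-$. In $\mathrm{SL}_2$, use
$$\begin{pmatrix}1&c-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

In $\mathrm{SU}_3$, take the antidiagonal Hermitian form. The first rows of elements of $U_a$, and the first columns of elements of $U_a^-$, are the vectors $(1,y,z)$ with $\mathrm{Tr}\,z+\mathrm N y=0$. Choose a unit $z'$ such that $\mathrm{Tr}\,z'$ and $\mathrm{Tr}(c/z')$ are units. This excludes only two lines in the quadratic residue field. Every unit of $\mathfrak o$ is a norm, so we can choose successively $y',w,y,z$ with
$$\mathrm Ny'=-\mathrm{Tr}\,z',\qquad w=y'/z',\qquad \mathrm N(y-\bar w)=-\mathrm{Tr}(c/z'),\qquad z=(c-1)/z'-yw.$$
Then $\mathrm Nw=-\mathrm{Tr}(1/z')$, so
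$$\mathrm{Tr}\,z+\mathrm Ny=\mathrm{Tr}(c/z')+\mathrm N(y-\bar w)=0.$$
Also $1+yy'+zz'=c$. This proves the claim.

Given $h=\prod h_a\in T$, choose $x_a\in U_aU_a^-\cap U_a^-h_aU_a$. By the commutation rules, $\prod x_a$ lies in both $UU^-$ and $U^-hU$. Hence
$$U^-TU\subset U^-UU^-U.$$

Every Bruhat cell of $\mathcal S(\mathbb F_\ell)$ meets the reduction of $U^-$. To see this, multiply nontrivial elements of the reductions of the $U_a^-$ along a reduced word. Thus for each $g\in\mathcal S(\mathbb Z_\ell)$ there is $u\in U$ such that $u^{-1}g$ lies in the big cell modulo $\ell$. The big cell is an open subscheme, so $u^{-1}g\in U^-TU$. Then also $u^{-1}gu\in U^-TU$. Both assertions follow.

(2) Filter $U$ by the height of roots. This is a finite central filtration. On each quotient, $u\mapsto[s,u]$ induces the invertible linear map $\mathrm{Ad}(s)-1$. So $[s,u]=v$ can be solved one quotient at a time. The same argument applies to $U^-$.

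(3) By (2), each $v\in U$ has the form $s\cdot us^{-1}u^{-1}$. Applying (2) to inverses, each $v'\in U^-$ has the form $u'su'^{-1}\cdot s^{-1}$. Thus
$$v'v=(u'su'^{-1})(us^{-1}u^{-1}).$$
This is an element times a conjugate of its inverse, so it is a commutator. Now apply (1). ∎

## 3. Proof of Proposition A

Let $d$ bound the dimensions of the groups.

**Two local facts.** First, $P_\ell$ is compact and open. It is compact because $\pi$ is finite. By Zariski density, the Lie algebra of the $\ell$-adic Lie group $\Gamma_\ell$ is an ideal in $\mathrm{Lie}\,G_\ell^{\rm ad}$. If it were proper, $\Gamma_\ell$ would have finite image in a simple factor, contradicting density. So $\Gamma_\ell$ and $P_\ell$ are open.

Second, in any open subgroup of $G_\ell^{\rm sc}(\mathbb Q_\ell)$, the products of two commutators form a neighbourhood of $1$. Indeed, the differential of $(x,y)\mapsto[a,x][b,y]$ at $(1,1)$ is
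$$(\xi,\eta)\mapsto(\mathrm{Ad}\,a-1)\xi+(\mathrm{Ad}\,b-1)\eta.$$
Its surjectivity is a Zariski open condition on $(a,b)$. Over $\bar{\mathbb Q}_\ell$ the condition holds when $a$ is generic in a maximal torus and $b$ represents a Coxeter element. The first term then gives all root spaces, and the second gives the Cartan subalgebra. An open subgroup is Zariski dense, so it contains a pair satisfying the condition. The implicit function theorem now applies.

**Separating the large primes.** Put $P=\prod_\ell P_\ell$ and $Q=\pi^{-1}(\Gamma)$, a closed subgroup of $P$. We claim that for large $\ell$, the group $Q$ contains the factor $P_\ell$, with all other coordinates equal to $1$.

Take $\ell>d$ so large that $P_\ell=\mathcal S(\mathbb Z_\ell)$ is hyperspecial and some $s\in T$ has $s^{d!}$ regular. Let $M$ be the preimage of $\pi(U)$ in $\Gamma$, and let $S$ be a Sylow pro-$\ell$ subgroup of $M$. Then $S$ maps onto $\pi(U)$.

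Choose $x\in\Gamma$ with $x_\ell=\pi(s)$. It normalizes $M$. Since Sylow subgroups are conjugate, we can multiply $x$ by an element of $M$ so that it normalizes $S$. Multiplying further by an element of $S$ restores $x_\ell=\pi(s)$.

For $p\ne\ell$, the projection $S_p$ is a pro-$\ell$ subgroup of $\mathrm{GL}_d(\mathbb Q_p)$, via the adjoint representation. It is therefore finite. Its irreducible constituents over $\bar{\mathbb Q}_p$ have $\ell$-power degree at most $d<\ell$, so they are characters. The element $x_p$ permutes the at most $d$ eigenspaces of $S_p$. Hence $x_p^{d!}$ centralizes $S_p$.

Thus the elements $[x^{d!},y]$, for $y\in S$, are trivial at every $p\ne\ell$. By Lemma 1(2), their $\ell$-components fill $\pi(U)$. So $Q$ contains $U$, and likewise $U^-$. Lemma 1(1) gives the claim.

**The remaining primes.** Since $Q$ is closed, we now have
$$Q=Q_\Sigma\times\prod_{\ell\notin\Sigma}P_\ell$$
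for a finite set $\Sigma$. By (1), $C\subset Q$, and the projection of $C$ to $P_p$ contains all commutators of $P_p$. So $Q_\Sigma$ has open projections, by the second local fact.

Intersect $Q_\Sigma$ with a product of open pro-$p$ subgroups of the $P_p$, for $p\in\Sigma$. The intersection still has open projections. It is pronilpotent, so it is the product of its Sylow subgroups, which are these projections. Hence $Q$ is open in $P$.

**Conclusion.** The group $Q$ contains a product of open subgroups of the $P_\ell$, almost all equal to $P_\ell$. By (1), $C$ contains all commutators of this product. Lemma 1(3) and the second local fact show that $C^2$ contains an open subgroup $P^0$ of $P$. Every open subgroup of $P$ is special adelic. Since $1\in C$, we have $C^k\supset P^0$ for all $k\ge2$.

The group $\langle C\rangle\subset P$ is a finite union of cosets of $P^0$. Since $1\in C=C^{-1}$, some $C^j$ contains representatives of all these cosets. Then $C^{j+2}=\langle C\rangle$, which is open in $P$. ∎

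## 4. One Frobenius element

We return to the Galois setting. From now on, "large" means larger than a constant depending only on $X$, $K$ and $i$.

Let $K'$ be a finite extension of the field $K_1$ of (E2). Call a representation of $\mathrm{Gal}_{K'}$ in characteristic $\ell$ *admissible* if it has dimension at most $n^2$ and all its composition factors over $\bar{\mathbb F}_\ell$ occur in the reduction of $\mathrm{End}(V_\ell)$.

**Lemma 2.** *There are a finite extension $K_2/K_1$ and a finite set $\Psi\ni1$ of algebraic Hecke characters of $K_2$ of modulus $1$ such that the following hold for large $\ell$.*

1. *An admissible representation of $\mathrm{Gal}_{K_1}$ whose image has order at most $n!$ is trivial on $\mathrm{Gal}_{K_2}$.*
2. *The determinant of an admissible representation of $\mathrm{Gal}_{K_2}$ is the reduction of $\psi_\ell$ for some $\psi\in\Psi$.*

*Proof.* In an admissible representation, inertia away from $\ell$ acts unipotently, by (E2). Its characters at $\ell$ have digits in $[-i,i]$, by (E3). We also have
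$$\theta_f^{\sum e_j\ell^j}=1\ \text{ and all }\ |e_j|<\ell-1\quad\Longrightarrow\quad\text{all }e_j=0.\tag{2}$$
Indeed, the exponent has absolute value less than $\ell^f-1$, so it is zero. Its first nonzero digit would then be divisible by $\ell$.

(1) For $\ell>n!$ the image has order prime to $\ell$, so inertia acts semisimply. It therefore acts trivially away from $\ell$. At $\ell$, each inertia character has order at most $n!$, so it is trivial by (2) once $\ell-1>n!\,i$.

The representation thus cuts out an extension of $K_1$ of degree at most $n!$ that is unramified at all finite places. By Hermite–Minkowski there are finitely many such extensions. Let $K_2$ be a totally imaginary number field containing all of them.

(2) Let $\Psi$ be the set of algebraic Hecke characters of $K_2$ of modulus $1$ with all $|n_\sigma|\le n^2i$. It is finite because the class group is finite.

The determinant $\chi$ is unramified away from $\ell$, and its digits at $\ell$ are bounded by $n^2i$ in absolute value. Let $v\mid\ell$ have residue degree $r$, and take $f$ divisible by $r$. On inertia at $v$ we have $\chi^{\ell^r}=\chi$. By (2), for large $\ell$ the digits have period $r$, so we may take $f=r$.

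By local class field theory, the fundamental characters of level $r$ correspond, up to inversion, to the reductions of the embeddings $\sigma$ that induce $v$. View $\chi$ as a character of the ideals prime to $\ell$. Global reciprocity gives
$$\chi((a))\equiv\prod_\sigma\sigma(a)^{n_\sigma}\quad\text{for all $a$ prime to $\ell$},\qquad |n_\sigma|\le n^2i.$$

In particular, the product is $\equiv1$ when $a$ is a unit. There are finitely many tuples $(n_\sigma)$, and the unit group is finitely generated. So for large $\ell$ the product equals $1$ on units. It then defines a character of the principal ideals, which extends to some $\psi\in\Psi$ because $\bar{\mathbb Q}^\times$ is divisible.

The reduction of $\psi$ differs from $\chi$ by a character of the class group. Lift that character to roots of unity and multiply $\psi$ by the lift. ∎

**Lemma 3.** *For every $N\ge1$ there is $\varphi\in\mathrm{Gal}_{K_2}$ with the following property for all large $\ell$. Let $t$ be the semisimple part of $\Phi_\ell(\varphi)$, and let $T$ be a maximal torus of $G_\ell$ over $\bar{\mathbb Q}_\ell$ containing $t$. If $\mu\ne0$ is a sum of at most $N$ roots, repetitions allowed, then*
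$$\mu(t)\not\equiv\psi_\ell(\varphi)\qquad\text{for all }\psi\in\Psi.$$

*Proof.* Put $W_\ell=\mathrm{End}(V_\ell)^{\otimes N}$. For $(g,z)\in G_\ell\times\mathbb G_m^\Psi$, define
$$\nu(g,z)=\sum_{\psi\in\Psi}\big(\text{algebraic multiplicity of $z_\psi$ as an eigenvalue of $g$ on }W_\ell\big).$$
The sets $\{\nu\ge c\}$ are Zariski closed. For a place $v$ of $K_2$ of good reduction, put
$$\nu_v=\nu\big(\Phi_\ell(\mathrm{Frob}_v),(\psi(v))_\psi\big).$$
By (E1), this integer is the same for all $\ell$ with $v\nmid\ell$. **Choose $v$ with $\nu_v$ minimal.** Put $\varphi=\mathrm{Frob}_v$ and $z=(\psi(v))_\psi$.

Fix $\ell$ with $v\nmid\ell$. Let $Z$ be the Zariski closure of the image of $\mathrm{Gal}_{K_2}$ in $G_\ell\times\mathbb G_m^\Psi$ over $\bar{\mathbb Q}_\ell$. By Chebotarev, $\nu\ge\nu_v$ on $Z$. The group $Z$ maps onto the connected group $G_\ell$. Taking commutators shows that $Z\supset G_\ell^{\rm der}\times1$. Hence $(ts,z)\in Z$ for all $s$ in the torus $T'=T\cap G_\ell^{\rm der}$.

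The number $\nu_v=\nu(t,z)$ counts the pairs $(\mu,\psi)$ with $\mu(t)=\psi(v)$, where $\mu$ runs over the weights of $W_\ell$ with multiplicity. For generic $s\in T'$, the number $\nu(ts,z)$ counts only those pairs in which $\mu$ is also trivial on $T'$. Since $\nu(ts,z)\ge\nu_v$, there are no other pairs.

A nonzero sum $\mu$ of at most $N$ roots is a weight of $W_\ell$ that is nontrivial on $T'$. Therefore $\mu(t)\ne\psi(v)$. By (E1), both numbers lie in a finite subset of $\bar{\mathbb Q}$ that does not depend on $\ell$. For large $\ell$, distinct elements of this set have distinct reductions. ∎

## 5. Proof of Proposition B

Choose $\varphi$ by Lemma 3 with $N=\max(n^2,2J)$, where $J$ is Jordan's constant. Let $\ell$ be large, with $G_\ell^{\rm sc}$ nontrivial and of type A. Put $\mathfrak g=\mathrm{Lie}\,G_\ell^{\rm der}$ and $d=\dim\mathfrak g\le n^2$. Let
$$\Delta\subset G_\ell^{\rm ad}(\mathbb Q_\ell)\subset\mathrm{GL}(\mathfrak g)$$
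be the image of $\mathrm{Gal}_{K_1}$.

Lemma 3 with $\psi=1$ gives the following for each $1\le e\le J$:
$$\text{the numbers }\alpha(t)^e,\text{ for $\alpha$ a root or $0$, have distinct reductions.}\tag{3}$$
In particular $t$ is regular semisimple, so $\Phi_\ell(\varphi)=t$. We also write $t$ for its image in $\Delta$.

Choose a finite extension $E/\mathbb Q_\ell$, with ring of integers $O$ and residue field $\mathbb F$, over which $G_\ell^{\rm ad}=\prod_j\mathrm{PGL}_{m_j}$. Note that $m_j\le n$. After enlarging $E$, the group $\Delta$ is the image of a compact subgroup of $\prod_j\mathrm{SL}_{m_j}(E)$, and $t$ is diagonalizable over $E$. The compact group fixes a lattice in each $E^{m_j}$. By (3), each lattice has a basis of eigenvectors for a lift of $t$. So we may assume that
$$\Delta\subset\prod_j\mathrm{PGL}_{m_j}(O)\qquad\text{and $t$ is diagonal.}$$

Put $\Lambda=\bigoplus_j\mathfrak{sl}_{m_j}(O)$, and let $\mathfrak t\subset\Lambda$ consist of the diagonal elements. By (3) and Lagrange interpolation,
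$$\mathrm{ad}\,\mathfrak t\subset O[\mathrm{Ad}\,t^e]\qquad(1\le e\le J).\tag{4}$$

### Step 1. The $\Delta$-conjugates of $\mathfrak t$ span $\Lambda$

Fix a factor $\mathrm{PGL}_m$. The Galois module $M_m(E)=E\oplus\mathfrak{sl}_m(E)$ embeds in $\mathrm{End}(V_\ell)\otimes E$. So, by Brauer–Nesbitt, all subrepresentations of $M_m(\mathbb F)$ are admissible.

*The group $\mathrm{Gal}_{K_2}$ fixes no proper nonzero subspace $Y\subset\mathbb F^m$.* Such a subspace is stable under $t$, so it is spanned by the basis vectors with indices in some set $I$. The determinant of $\varphi$ on the subrepresentation $\mathrm{Hom}(\mathbb F^m/Y,Y)\subset M_m(\mathbb F)$ is the reduction of $\mu(t)$, where
$$\mu=\sum_{a\in I,\ b\notin I}(\varepsilon_a-\varepsilon_b)\ne0$$
is a sum of at most $n^2$ roots. This contradicts Lemmas 2(2) and 3.

Let $D\subset M_m(\mathbb F)$ be the diagonal algebra, and let $A$ be the linear span of its $\Delta$-conjugates. The space $A$ is stable under $t$. By (3), it is therefore spanned by $D$ and some matrix units. Hence $DA\subset A$. Conjugating this inclusion gives $AA\subset A$. *Thus $A$ is an associative algebra.* This is the essential use of type A.

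The subspace $\mathrm{rad}(A)\mathbb F^m$ is proper and $\Delta$-stable, so it is zero. Thus $A$ is semisimple. Its commutant lies in $D$, so it is isomorphic to $\mathbb F^r$ for some $r\le n$. The group $\Delta$ acts on the commutant by permuting its $r$ primitive idempotents. By Lemma 2(1), $\mathrm{Gal}_{K_2}$ fixes each of them. Their images are then invariant subspaces of $\mathbb F^m$, so $r=1$. The double centralizer theorem gives $A=M_m(\mathbb F)$.

Since $\ell\nmid m$, we can project to the matrices of trace zero. Nakayama's lemma then completes Step 1.

### Step 2. A semisimple model over $\mathbb Z_\ell$

Let $R\subset\mathrm{End}(\mathfrak g)$ be the $\mathbb Z_\ell$-span of $\Delta$, and put
$$L=\{x\in\mathfrak g:\mathrm{ad}\,x\in R\}.$$
This is a $\Delta$-stable Lie subring. By flatness, $L\otimes O=\{x\in\mathfrak g_E:\mathrm{ad}\,x\in R\otimes O\}$.

This module contains $\mathfrak t$ by (4), so it contains $\Lambda$ by Step 1. Conversely, if $\mathrm{ad}\,x\in R\otimes O$, then $\mathrm{ad}\,x$ preserves $\Lambda$. Hence $\mathrm{tr}(\mathrm{ad}\,x\,\mathrm{ad}\,y)\in O$ for all $y\in\Lambda$. The Killing form of $\Lambda$ is perfect, since $\ell\nmid2m_j$. Therefore $x\in\Lambda$, and
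$$L\otimes O=\Lambda.$$

Let $\mathcal G$ be the schematic closure of $G_\ell^{\rm ad}$ in $\mathrm{GL}(L)$. Closure commutes with flat base change, so $\mathcal G_O=\prod_j\mathrm{PGL}_{m_j,O}$. Thus $\mathcal G$ is a semisimple group scheme over $\mathbb Z_\ell$ with Lie algebra $\mathrm{ad}\,L$, and $\Delta\subset\mathcal G(\mathbb Z_\ell)$.

Put $\bar L=L/\ell L$. Since $\mathrm{ad}\,L\subset R$, every $\Delta$-stable subspace of $\bar L$ is an ideal.

### Step 3. The group $\Delta$ contains the kernel of reduction

Let $H$ be the image of $\Delta$ in $\mathcal G(\mathbb F_\ell)\subset\mathrm{GL}(\bar L)$. For unipotent $u\in H$, put
$$\log u=\sum_{0<j<d}(-1)^{j-1}(u-1)^j/j.$$
Lift $u$ to $\gamma=1+y\in\Delta$. Then $y^d\equiv0\bmod\ell$, so $y^\ell\equiv0\bmod\ell^2$ when $\ell>2d$. Also $\binom\ell j/\ell\equiv(-1)^{j-1}/j\bmod\ell$ for $0<j<\ell$. The binomial theorem and induction on $r$ give
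$$\gamma^{\ell^r}\equiv1+\ell^r\log u\pmod{\ell^{r+1}}\qquad(r\ge1).\tag{5}$$

The successive quotients of the congruence subgroups of $\mathcal G(\mathbb Z_\ell)$ are identified with $\mathrm{ad}\,\bar L$. So (5) shows that $\log u\in\mathrm{ad}\,\bar L$. The span of these logarithms is $\Delta$-stable, and hence is an ideal.

Suppose this ideal is proper. Then it annihilates a simple factor $\mathfrak{sl}_m(\mathbb F)$ of $\bar L\otimes\mathbb F$. All unipotent elements of $H$ act trivially on this factor, so $H$ acts on it through a group of order prime to $\ell$. By Jordan's theorem, that group has an abelian normal subgroup containing $\mathrm{Ad}\,t^e$ for some $1\le e\le J$.

The $\mathbb F$-span of this subgroup is a commutative algebra normalized by $\Delta$. By (4) and Step 1, it contains $\mathrm{ad}\,\mathfrak{sl}_m(\mathbb F)$, which is not commutative. This is a contradiction.

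So there are unipotent $u_1,\dots,u_d\in H$ whose logarithms form a basis of $\mathrm{ad}\,\bar L$. By (5), $\Delta$ fills each successive quotient of the congruence subgroups. Since $\Delta$ is closed, it contains the kernel of $\mathcal G(\mathbb Z_\ell)\to\mathcal G(\mathbb F_\ell)$.

### Step 4. Counting

Consider the map
$$\mathbb F_\ell^d\to H,\qquad(a_1,\dots,a_d)\mapsto u_1^{a_1}\cdots u_d^{a_d}.$$
Since $u^a=\sum_{j<d}\binom aj(u-1)^j$, its matrix entries are polynomials of degree at most $d^2$. Its partial derivatives at $0$ are the linearly independent matrices $\log u_j$. So some $d$ of the entries have a nonzero Jacobian determinant, of degree at most $d^3$.

This determinant has at most $d^3\ell^{d-1}$ zeros in $\mathbb F_\ell^d$. For large $\ell$ it is therefore nonzero at $\ell^d/2$ points or more. Each such point is isolated in its geometric fibre under the $d$ chosen entries. By Bézout's inequality, a fibre contains at most $d^{2d}$ of them. Hence
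$$|H|\ge\frac{\ell^d}{2d^{2d}}.$$
The order formula for semisimple groups gives $|\mathcal G(\mathbb F_\ell)|\le(2\ell)^d$. With Step 3, we obtain
$$[\mathcal G(\mathbb Z_\ell):\Delta]\le2^{d+1}d^{2d}<\ell.$$

Let $\mathcal S\to\mathcal G$ be the simply connected cover. A pro-$\ell$ group acts trivially on a set with fewer than $\ell$ elements. By Lemma 1(1), $\mathcal S(\mathbb Z_\ell)$ therefore acts trivially on $\mathcal G(\mathbb Z_\ell)/\Delta$. This gives $\mathcal S(\mathbb Z_\ell)\subset P_\ell$. Since $P_\ell$ is compact and $\mathcal S(\mathbb Z_\ell)$ is maximal compact, the two are equal. ∎

## 6. Proof of Proposition C

Let $\ell$ satisfy (b), and let $\ell'$ be any prime. Below, $p$ denotes either of them, and groups are taken over $\bar{\mathbb Q}_p$.

**A common torus.** By (E4), choose Hecke characters $\psi_1,\dots,\psi_s$ whose $p$-adic realizations include generators of the character group of $G_p$, for both values of $p$. Let $Z_p\subset\mathrm{GL}_n\times\mathbb G_m^s$ be the Zariski closure of the image of $(\Phi_p,\psi_{1,p},\dots,\psi_{s,p})$. Enlarge $K$ so that both $Z_p$ are connected. This does not change $G_p$. The groups $Z_p$ are reductive, and the choice of the $\psi_j$ gives
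$$Z_p\cap(\mathrm{GL}_n\times1)=G_p^{\rm der}\times1=Z_p^{\rm der}.\tag{6}$$

Conjugate a maximal torus of $Z_p$ to a diagonal torus $T_p\subset\mathbb G_m^{n+s}$. Every such subtorus is defined over $\mathbb Q$. Taking the characteristic polynomial and the last $s$ coordinates maps $Z_p$ onto the image of $T_p$ in $\mathbb G_m^{n+s}/S_n$, which is closed.

By Chebotarev, this image is the Zariski closure of the images of the Frobenius elements at good places $v\nmid\ell\ell'$. These are $\bar{\mathbb Q}$-points independent of $p$. So $T_\ell$ and $T_{\ell'}$ have the same image. Since both are irreducible, they coincide after a permutation of the first $n$ coordinates.

By (6), the groups $G_\ell^{\rm der}$ and $G_{\ell'}^{\rm der}$ now have a common maximal torus $T\subset\mathbb G_m^n$. Their Weyl groups $W$ and $W'$ act on $X^*(T)\otimes\mathbb R$ as reflection groups without nonzero fixed vectors. Both act on $T$ by permuting coordinates. So they generate a finite reflection group $W''$ preserving a lattice, which is again a Weyl group.

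**Comparing reflection groups.** Let $W_0''$ be an irreducible factor of $W''$. Each reflection lies in a single factor. So $W_0=W\cap W_0''$ is a product of irreducible factors of $W$, and it has the same rank as $W_0''$.

Suppose $W_0''$ has type B, C or D, and is not of type A. A reflection subgroup of the signed permutation group with no nonzero fixed vector is a product of groups $B_j$ and $D_j$. Indeed, on each orbit of $j$ coordinates it contains $S_j$, after changing signs, together with a further reflection. The only type A factors arising in this way are $A_1$ and $A_3$. Condition (b) excludes both.

Suppose $W_0''$ is exceptional. Its rank is at most $8$, so (b) forces $W_0=S_5\subset W(F_4)$ or $W_0=S_7\subset W(E_6)$. Both are impossible, since $5\nmid|W(F_4)|=1152$ and $7\nmid|W(E_6)|=51840$.

Hence $W''$ is a product of symmetric groups in their standard reflection representations. A subgroup of $S_m$ with no nonzero fixed vector in this representation is transitive. If it is also generated by transpositions, it equals $S_m$. Therefore $W'=W''$, and $G_{\ell'}^{\rm sc}$ is of type A. ∎

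Propositions A, B and C together prove the Theorem.
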